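\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Unregulated Divergences of Feynman Integrals Are Decided at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the expansion by regions, a single region may have divergences that the spacetime dimension does not regulate. The known criteria for them test one Newton polytope at a time. We derive a criterion for an entire kinematic limit. For arbitrary masses and real Minkowski momenta, it is proven that {\it a facet region of some graph, at any loop order, has an unregulated divergence if and only if a one-loop triangle or box has one}, and that this is decided by a single explicit inequality. Every such divergence is shown to be a rapidity divergence. As consequences, the facet regions of massless decays, of massless wide-angle scattering, and of planar heavy-quark form factors need no analytic regulator at any loop order or power.
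\end{abstract}

\maketitle

\section{Introduction}

The method of regions~\cite{BS,Jantzen} replaces a multiscale Feynman integral by a sum of simpler integrals, one for each relevant scaling of the integration variables. In Euclidean limits it reduces to the expansion by subgraphs~\cite{Smirnov90}. In Minkowski limits, the regions that do not involve cancellations between terms of the Symanzik polynomials can be read off from the facets of a polytope~\cite{PS}. These facet regions are the subject of this article. For polynomials with positive coefficients, their sum has been shown to give the asymptotic series~\cite{Poldaru}.

Dimensional regularization does not always make the separate regions finite~\cite{CT,Smirnov97}. The best-known failures are the rapidity divergences, which require analytic regulators and change the form of factorization theorems~\cite{MS,BN,CJNR}. They are expected when modes of equal virtuality and different rapidity are present. This expectation is not a criterion. The off-shell Sudakov form factor has such modes and no unregulated divergence at one loop. The massive form factor in QED acquires rapidity divergences at two loops, and only in some topologies~\cite{terHoeve}. Moreover, new modes may keep appearing as the loop order grows~\cite{Ma23}.

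For a given integral, unregulated divergences can be found from its Newton polytope~\cite{Heinrich,Chen}. Chen~\cite{Chen} further proved that a region with such a divergence is degenerate with another region, provided that the unexpanded integral is well defined. These results do not say in which limits, or for which graphs, the divergences occur. All-order descriptions of the regions are available for massless wide-angle scattering~\cite{Gardi22,Ma23,Ma26}, the most general of which rests on two assumptions about their momentum-space pattern~\cite{Ma26}. The recent critical-point method~\cite{Benedek} works integral by integral. To our knowledge, there is no all-order characterization of the Minkowski limits that require an additional regulator.

We give one here. A limit has unregulated divergences at some loop order if and only if the inequality~(\ref{eq:Crit}) below holds for one of finitely many one-loop graphs. The hierarchy of the masses and momenta is arbitrary, and nothing is assumed about the modes. We also obtain a necessary condition on the cuts of an individual graph, and show that the scaling vector of every divergence has entries $0,\pm1,\pm2$. For Feynman graphs, the well-definedness assumed in ref.~\cite{Chen} follows as a corollary.

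Sec.~\ref{sec:Ex} derives the inequality from a one-loop box. Sec.~\ref{sec:Unr} proves that it is necessary at all loop orders. Sec.~\ref{sec:Deg} relates the result to degeneracies and logarithms. In sec.~\ref{sec:Re} we return to the box and settle several families of limits.

\section{A one-loop example}\label{sec:Ex}

Let $t\to0^+$ be the small parameter. We write $f\lesssim g$ if $|f|\le\mathrm{const}\,|g|$ for small $t$, $f\sim g$ if also $g\lesssim f$, and $f\ll g$ if $g\neq0$ and $f/g\to0$. The metric is $(+,-,\dots,-)$.

Consider a box with the external legs distributed over its corners, some of which may be empty. Label its lines $1,2,3,4$ in any order. Let them carry the momenta $l$, $l+p$, $l+q$, $l+q'$ and the masses $m_0$, $m_0$, $m$, $m'$. Define
\begin{equation}
\begin{split}
\mu^2&=m_0^2+|p^2|~,\\
\Delta&=\mu^2+\mu m+|q^2-m^2|+|p\cdot q|~,\\
\Delta'&=\mu^2+\mu m'+|q'^2-m'^2|+|p\cdot q'|~,
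\end{split}
\end{equation}
and suppose that
\begin{equation}\label{eq:Crit}
\boxed{\;\mu^2\,|q\cdot q'|\gg\Delta\,\Delta'\;}
\end{equation}
Then $\eta\equiv[\Delta\Delta'/(\mu^2|q\cdot q'|)]^{1/2}\ll1$. Since $\Delta,\Delta'\ge\mu^2$, we also have $\Delta,\Delta'\ll q\cdot q'$.

If line $i$ has momentum $l+r_i$ and mass $m_i$, the sum of the Symanzik polynomials is
\begin{equation}
\begin{split}
U+F={}&\sum_i\left(x_i+m_i^2x_i^2\right)\\
&+\sum_{i<j}\left[m_i^2+m_j^2-(r_i-r_j)^2\right]x_ix_j~.
\end{split}
\end{equation}
We scale the parameters as
\begin{equation}
x_1\sim x_2\sim\mu^{-2}~,\quad x_3\sim\eta/\Delta~,\quad x_4\sim\eta/\Delta'~.
\end{equation}
The coefficients of $x_1x_3$ and $x_2x_3$ are $\lesssim\Delta$. Hence these two terms, as well as $x_3$ and $m^2x_3^2$, are $\ll\mu^{-2}$. The same holds with $x_4$ in place of $x_3$. The coefficient of $x_3x_4$ is dominated by $2q\cdot q'$. The terms of order $\mu^{-2}$ are therefore those of
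\begin{equation}\label{eq:BoxLead}
x_1+x_2+Q(x_1,x_2)+2q\cdot q'\,x_3x_4~,
\end{equation}
where $Q\neq0$ is the leading part of $m_0^2(x_1+x_2)^2-p^2x_1x_2$.

This polynomial is invariant under $x_3\to sx_3$, $x_4\to x_4/s$. For equal indices on lines $3$ and $4$, the integration over $s$ gives $\int\mathrm{d}s/s$ in every spacetime dimension. If $m_0\sim\mu$, line $2$ can be contracted, and the divergence already occurs in a triangle. For $p=0$, $q^2=q'^2=0$ and $m,m'\gtrsim m_0$, eq.~(\ref{eq:Crit}) becomes $m_0^2|q\cdot q'|\gg m^2m'^2$, a one-loop hierarchy that appears in ref.~\cite{MS}.

\section{Unregulated divergences}\label{sec:Unr}

\subsection{Parametric representation}\label{sec:Par}

By a {\it limit} we mean a finite set of real external momenta $P_i(t)$ with vanishing sum, in a Minkowski space of any dimension, together with a finite set of allowed masses $m(t)\ge0$. All components and masses are convergent Puiseux series in $t$. A graph of this limit is any connected graph with $L\ge1$ loops and $n$ lines of allowed masses, with the legs attached to arbitrary vertices. For positive integer indices $\nu_i$, its integral is~\cite{LP}
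\begin{equation}\label{eq:LP}
\begin{split}
I={}&\frac{\Gamma(d/2)}{\Gamma\!\left((L+1)\frac d2-\sum_i\nu_i\right)\prod_i\Gamma(\nu_i)}\\
&\times\int_0^\infty\prod_i\frac{\mathrm{d}x_i}{x_i}~x^{\nu}\,\mathcal{G}^{-d/2}~,
\end{split}
\end{equation}
with $\mathcal{G}=U+F=\sum_aC_a(t)\,x^{\Lambda_a}$.

For $v\in\mathbb{R}^n$, set $x_i=t^{v_i}$. The exponents $\Lambda_a$ of the dominant terms span a polytope, the cell of $v$. The cells subdivide the Newton polytope of $\mathcal{G}$. A {\it region} $\rho$ is a vector $v_\rho$ whose cell has dimension $n$. This vector is rational, and we denote the dominant part of $\mathcal{G}$ by $\mathcal{G}_\rho$. A {\it wall} is a facet of the cell of a region. It determines a primitive integer vector $k$ and an integer $b$, such that $k\cdot\Lambda_a=b$ on the wall and $k\cdot\Lambda_a>b$ for the other terms of $\mathcal{G}_\rho$.

At any power in $t$, the integrand of the region is a sum of terms $x^{\nu+\Lambda}\mathcal{G}_\rho^{-d/2-j}$ with nonnegative integers $\Lambda_i$ and $j$. Under $x_i\to s^{k_i}x_i$ with $s\to0$, such a term scales with the exponent
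\begin{equation}\label{eq:Exp}
k\cdot(\nu+\Lambda)-b\,(d/2+j)~.
\end{equation}
By the criterion of refs.~\cite{Heinrich,Chen}, there is an unregulated divergence when this is a nonpositive integer for all $d$. This requires $b=0$. If $b=0$ and $k$ has no negative entry, the wall lies in $\Lambda_i=0$ whenever $k_i>0$. Then $k$ is a coordinate vector, and the exponent is positive. We therefore call a wall {\it unregulated} if
\begin{equation}\label{eq:Unreg}
b=0~,\quad\text{and $k$ has entries of both signs.}
\end{equation}
In this case $k\cdot\nu=0$ has positive integer solutions, so the criterion is met for suitable indices. The exponents in eq.~(\ref{eq:BoxLead}) span a three-dimensional cell of a four-dimensional polytope. It is an unregulated wall, with $k=\pm(0,0,1,-1)$.

If $\mathcal{G}_\rho$ has positive coefficients, the walls account for all singularities. Indeed, for such a polynomial with a full-dimensional Newton polytope, $\int x^{s}\mathcal{G}_\rho^{-\tau}\prod_i\mathrm{d}x_i/x_i$ continues to an entire function of $(s,\tau)$ times the product of $\Gamma(k\cdot s-b\tau)$ over the facets~\cite{BFP}. Without unregulated walls, every term of the region is thus finite for irrational $d$. For coefficients of both signs there may also be pinch singularities, which we leave aside, as does ref.~\cite{Chen}.

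\subsection{Expansion in walks}

Fix a graph and a wall of a region $\rho$. If the wall contains only terms of $U$, or only terms of $F$, then $k=\pm(1,\dots,1)$ and the wall is regulated. From now on we assume that it contains both kinds. We put
\begin{equation}
x_i=t^{\,v_{\rho,i}+\omega k_i}~,
\end{equation}
with $\omega>0$ small and {\it irrational}. The dominant terms of $\mathcal{G}$ are then exactly those on the wall.

Define the {\it weight} of an expression $c(t)x^\Lambda$ as $k\cdot\Lambda$. Below, $\Lambda$ and the order in $t$ of any nonzero $c(t)$ are always rational. The irrationality of $\omega$ therefore gives the rule
\begin{equation}\label{eq:Rule}
c(t)x^\Lambda\sim1\quad\Longrightarrow\quad k\cdot\Lambda=0~.
\end{equation}
In particular, a bounded expression of nonzero weight tends to zero.

Choose a spanning tree $T$ whose monomial $x^{\bar T}=\prod_{f\notin T}x_f$ is dominant.\footnote{Minimum spanning trees were applied to regions in ref.~\cite{Ma23}. The adjacency defined below is the fundamental graph of matroid theory. The use of induced paths, and the splitting of $k$ in sec.~\ref{sec:Lab}, are modeled on weighted matroid intersection~\cite{Frank}.} We call the lines $e\in T$ branches and the lines $f\notin T$ chords. The chords carry the loop momenta $l_f$. A branch carries $p_e+\sum_fB_{ef}l_f$, where $p_e$ is a sum of external momenta and $B_{ef}\in\{0,\pm1\}$. For chords we set $p_f=0$. We call $e$ and $f$ adjacent if $B_{ef}\neq0$. In this case $T-e+f$ is a spanning tree, so $x_e\lesssim x_f$.

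A {\it walk} is a sequence of lines in which consecutive lines are adjacent. Each step joins a branch $e$ and a chord $f$, in either order. Let $r(\gamma)$ be the product of the ratios $x_e/x_f$ over the steps of $\gamma$. If $\gamma$ has the ends $g$ and $g'$, then $x_g/x_{g'}$ is a product of the same ratios with exponents $\pm1$. Hence
\begin{equation}\label{eq:r}
r(\gamma)\lesssim\min\left(x_g/x_{g'},\,x_{g'}/x_g\right)~.
\end{equation}
We may shorten a walk by deleting a closed portion, or by replacing a portion with a single step between the same ends. By eq.~(\ref{eq:r}), this does not make $r$ smaller in order of magnitude. A walk that cannot be shortened is an induced path: its lines are distinct, and only consecutive ones are adjacent.

Let $X_b$ and $X_c$ be the diagonal matrices of the branch and chord parameters. The Gaussian integration over the $l_f$ gives
\begin{align}
U={}&x^{\bar T}\det\left(1+X_c^{-1}B^{\mathsf T}X_bB\right)~,\label{eq:U}\\
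\frac FU={}&\sum_gx_g(m_g^2-p_g^2)\nonumber\\
&+p^{\mathsf T}X_bB\left(X_c+B^{\mathsf T}X_bB\right)^{-1}B^{\mathsf T}X_b\,p~,
\end{align}
where $g$ runs over all lines and $p$ is the column of the $p_e$. As a formal power series in the branch parameters,
\begin{equation}\label{eq:Walks}
\frac FU=\sum_gx_g(m_g^2-p_g^2)+\sum_\gamma\pm\,x^\gamma\,p_{e_0}\cdot p_{e_j}~.
\end{equation}
The second sum runs over the walks $\gamma=(e_0,f_1,e_1,\dots,f_j,e_j)$ with $j\geq1$. A walk and its reverse have the same sign, and
\begin{equation}
x^\gamma=\frac{x_{e_0}x_{e_1}\cdots x_{e_j}}{x_{f_1}\cdots x_{f_j}}=\left[x_{e_0}x_{e_j}r(\gamma)\right]^{1/2}~.
\end{equation}

We claim that {\it every term of eq.~(\ref{eq:Walks}) is separately bounded}. All terms of $F/x^{\bar T}$ and $U/x^{\bar T}$ are bounded, and the latter series starts with $1$. Hence every monomial of $F/U$, taken with its total coefficient, is bounded. We must exclude cancellations within a coefficient.

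A term of the first sum shares its monomial with no other term. A walk with $j=1$ shares it at most with its reverse. These terms are therefore bounded. Suppose that some walk gives an unbounded term, and take one with the smallest $j$. Its ends are distinct, since otherwise $(e_0,f_1,e_0)$ would give an unbounded term too. It cannot be shortened, so it is an induced path. Any walk with the same monomial visits the same lines once each, and must be this path or its reverse. No cancellation is possible, which is a contradiction and proves the claim.

We call a line $g$ {\it pinned} if $x_g(m_g^2-p_g^2)\sim1$, and a walk {\it tight} if its term in eq.~(\ref{eq:Walks}) is $\sim1$. A {\it block} is a maximal set of lines connected by steps with $x_e\sim x_f$. Consider the following conditions on a vector $k'\in\mathbb{R}^n$:
\begin{enumerate}
\item[(i)] $k'$ is constant on each block;
\item[(ii)] $k'$ vanishes on the pinned lines;
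\item[(iii)] $k'_{e_0}-k'_{f_1}+k'_{e_1}-\dots+k'_{e_j}=0$ for each tight walk.
\end{enumerate}
By eq.~(\ref{eq:Rule}), $k$ satisfies them. Conversely, let $k'$ satisfy them. By eq.~(\ref{eq:U}), a monomial of $U/x^{\bar T}$ is a product of ratios $x_e/x_f$ of adjacent lines. If it is $\sim1$, so is each ratio, and by (i) its exponent is orthogonal to $k'$. By (ii) and (iii), the same holds for the terms $\sim1$ of $F/U$. It then holds for the terms $\sim1$ of the product $F/x^{\bar T}$. Thus $k'$ is normal to the wall, and {\it every solution of (i)--(iii) is a multiple of $k$}.

\subsection{Light-cone labels}\label{sec:Lab}

A {\it feed} of a line $g$ is a walk $\gamma$ from some branch $e$ to $g$. If $g$ is a branch, the trivial walk with $e=g$ is included. We define
\begin{equation}
z_\gamma=\left[x_e\,r(\gamma)/x_g\right]^{1/2}~,\qquad w_\gamma=x_g^{1/2}z_\gamma\,p_e~.
\end{equation}
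Equivalently, $z_\gamma$ is the product of the ratios over those steps that go from a branch to a chord. It is the fraction of $p_e$ that reaches $g$ along $\gamma$. By eq.~(\ref{eq:r}),
\begin{equation}\label{eq:z}
z_\gamma\lesssim1~,\qquad x_gz_\gamma\lesssim x_e~.
\end{equation}
Two feeds of $g$, not both trivial, join into a walk whose term is $\pm w_\gamma\cdot w_{\gamma'}$. Hence
\begin{equation}\label{eq:Gram}
w_\gamma\cdot w_{\gamma'}\lesssim1~.
\end{equation}

Write a tight walk as $(g_0,\dots,g_{2j})$. By (iii), there are unique numbers $y_i$ with
\begin{equation}\label{eq:y}
k_{g_i}=y_i+y_{i+1}~,\qquad y_0=y_{2j+1}=0~.
\end{equation}
Each visit of a tight walk to a line $g=g_i$ thus carries an unordered pair of {\it labels} $\{y,y'\}=\{y_i,y_{i+1}\}$. The visit splits the walk into two feeds of $g$. Their fractions $z,z'$ have the weights $-y,-y'$ in some order, so their vectors $w,w'$ have the weights $\pm(y-y')/2$. We call the visit {\it boosted} if $y\neq y'$.

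All lines of a block carry the same pairs of labels. Indeed, if $g$ and $g'$ are adjacent and $x_g\sim x_{g'}$, we can replace $g$ in a tight walk by the detour $g,g',g$. The walk stays tight, and since $k_g=k_{g'}$, the visit to $g'$ has the original labels.

To compare different visits to the same line $g$, we use the signature of spacetime. A Gram matrix of real Minkowski vectors has at most one positive eigenvalue, and so does any limit of such matrices. Let $H$ stand for any symmetric $2\times2$ matrix with zero diagonal and nonzero off-diagonal entry. It has one positive eigenvalue. There are two cases.

{\it Case 1: $x_gp_g^2\gg1$.} Then $g$ is a branch. Since $x_g(m_g^2-p_g^2)$ is bounded, $p_g$ is timelike. Let $u=p_g/\sqrt{p_g^2}$. For each adjacent chord $f$, the walk $(g,f,g)$ gives $x_g^2p_g^2/x_f\lesssim1$, so $x_g\ll x_f$. A nontrivial feed of $g$ extends a feed of such a chord with the same $z$. Eq.~(\ref{eq:Gram}) at $f$ then gives $w^2\lesssim x_g/x_f\ll1$. Eq.~(\ref{eq:Gram}) with the trivial feed gives $u\cdot w\ll1$.

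If two nontrivial feeds had $w\cdot w'\sim1$, the Gram matrix of $u,w,w'$ would tend to $(1)\oplus H$, which is impossible. So $g$ occurs only at the ends of tight walks, and its labels are always $\{0,k_g\}$.

{\it Case 2: $x_gp_g^2\lesssim1$.} Now eq.~(\ref{eq:Gram}) holds for all pairs of feeds. By eq.~(\ref{eq:Rule}), a product of two vectors tends to zero unless their weights are opposite. Two boosted visits with different values of $|y-y'|$ would give the limiting Gram matrix $H\oplus H$, which is impossible. Since $y+y'=k_g$, all boosted visits have the same pair of labels.

Suppose that $g$ has a boosted visit and also an unboosted one, the latter with vectors $u,u'$ of weight zero. The limiting Gram matrix is $H\oplus K$, where $K\neq0$ belongs to $u,u'$. Then $K$ is negative semidefinite with a nonzero off-diagonal entry, so $u^2=x_er(\gamma)p_e^2$ has a negative limit. Here $\gamma$ is the feed of $u$ and $e$ is its first line. Thus $p_e$ is spacelike, and
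\begin{equation}
1\sim x_e\,r(\gamma)\,|p_e^2|\le r(\gamma)\,x_e(m_e^2-p_e^2)\lesssim r(\gamma)\lesssim1~.
\end{equation}
It follows that $e$ is pinned and that $r(\gamma)\sim1$. So $e$ lies in the block of $g$, and $k_g=0$.

We call a pinned line with a boosted visit an {\it anchor}. We have shown that {\it either all visits to a block have the same pair of labels, or the block contains an anchor and the pairs are $\{0,0\}$ and $\{c,-c\}$ for some $c\neq0$}.

\subsection{Scaling vectors}

To each line not visited by a tight walk, assign the pair $\{0,k_g\}$. For a function $h$ with $h(0)=0$, put
\begin{equation}
k^h_g=h(y)+h(y')~,
\end{equation}
where $\{y,y'\}$ is a pair of $g$. If the wall has an anchor, we require $h$ to be odd. Then $k^h$ does not depend on the choice of the pair, and it satisfies (i). A pinned line has the pair $\{0,0\}$, or $\{c,-c\}$ if it is an anchor, so (ii) holds. By eq.~(\ref{eq:y}), the sum in (iii) telescopes to $h(y_0)+h(y_{2j+1})=0$. Therefore $k^h$ is a multiple of $k$.

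If there is no anchor, take $h_c(y)=\delta_{y,c}$ for $c\neq0$. If there is one, take $h_c(y)=\delta_{y,c}-\delta_{y,-c}$ for $c>0$. In both cases $k=\sum_cc\,k^{h_c}$, so some $k^{h_c}$ is nonzero. It is an integer multiple of the primitive vector $k$. Comparing with eq.~(\ref{eq:Unreg}), we obtain:

\medskip
{\bf (A)} {\it For every wall of every graph, the entries of $k$ lie in $\{0,\pm1,\pm2\}$. They can have both signs only if the wall has an anchor. In particular, every unregulated wall has an anchor.}
\medskip

Along the direction $k$, the parameter $x_g$ of an anchor stays fixed. Two asymptotically lightlike momenta $zp_e$ and $z'p_{e'}$ flow through it, with a product of order $1/x_g$, and they are rescaled by inverse factors. This is a boost at fixed virtuality. In this sense every unregulated divergence is a rapidity divergence.

\subsection{The criterion for a limit}

Let $g$ be an anchor. Since $k_g=0$, its labels in Case 1 would be $\{0,0\}$, so it belongs to Case 2. Put $m_0=m_g$ and $p=p_g$. As $g$ is pinned and $x_gp^2\lesssim1$, we have $x_g\sim\mu^{-2}$.

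Take a boosted visit, with feeds that start at the branches $e$ and $e'$. Put $q=p_e$, $m=m_e$, $q'=p_{e'}$ and $m'=m_{e'}$. Tightness means that
\begin{equation}\label{eq:Tight}
x_g\,zz'\,q\cdot q'\sim1~.
\end{equation}
Eqs.~(\ref{eq:z}) and (\ref{eq:Gram}), together with $x_e(m^2-q^2)\lesssim1$, give
\begin{equation}\label{eq:Four}
z~,\quad x_gz^2q^2~,\quad x_gz\,p\cdot q~,\quad x_gz\,(q^2-m^2)~\lesssim~1~.
\end{equation}
The weight of $x_g$ is zero and that of $z$ is not. By eq.~(\ref{eq:Rule}), all four quantities tend to zero. The first, second and fourth then give $x_gz^2m^2\ll1$. Altogether $z\Delta\ll\mu^2$, and likewise $z'\Delta'\ll\mu^2$. Multiplying these and using eq.~(\ref{eq:Tight}), we get
\begin{equation}
\Delta\Delta'\ll\frac{\mu^4}{zz'}\sim\mu^2|q\cdot q'|~,
\end{equation}
which is eq.~(\ref{eq:Crit}).

It remains to realize these momenta in a box. We always have
\begin{equation}\label{eq:CS}
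\Delta\gtrsim\mu\,|q^2|^{1/2}~,\qquad\Delta'\gtrsim\mu\,|q'^2|^{1/2}~,
\end{equation}
and $\mu^2\left(|p\cdot q|+|p\cdot q'|\right)\lesssim\Delta\Delta'$. So eq.~(\ref{eq:Crit}) forces the lines $e,e',g$ to be distinct. It is also unaffected by sign changes of $p,q,q'$ and by $q\to q+p$.

Contract all branches of $T$ other than $e,e',g$. If $g$ is a chord, a path of two lines remains, and we extend it by a line with $p=0$. We now have a tree with three lines, which carry $p,q,q'$. If it is a path, joining its ends by line $1$ gives the required box. If it is a star, the legs fall into four groups with momenta $p$, $q$, $-p-q-q'$, $q'$, after a choice of signs. The box with these corners, in this order, has the line momenta $l$, $l+p$, $l+p+q$, $l-q'$, and again satisfies eq.~(\ref{eq:Crit}). Together with sec.~\ref{sec:Ex}, this proves our main result:

\medskip
{\bf (B)} {\it For any limit, the following are equivalent.
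\begin{enumerate}
\item Some graph, at some loop order, has an unregulated wall.
\item A one-loop triangle or box has an unregulated wall.
\item Eq.~(\ref{eq:Crit}) holds for some distribution of the legs over the corners of a box, some labeling of its lines, and some allowed masses $m_0,m,m'$.
\end{enumerate}}

\subsection{A condition for a single graph}

Even in a limit that satisfies (B), many graphs are free of unregulated walls. To identify such graphs, we show that $q$ and $q'$ can be chosen as the momenta of cuts through the anchor. A cut is the set of lines between two complementary connected sets of vertices.

Choose a shortest tight walk with a boosted visit to the anchor $g$. Both of its feeds are induced paths. Otherwise a shortened feed would have $\tilde z\gtrsim z$, and hence $\tilde z\sim z$ by eq.~(\ref{eq:Gram}). It would have the same weight and give a shorter walk of the same kind.

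Write the first feed as $(e_0,f_1,\dots,f_j,e_j)$, where either $e_j=g$ or the chord $g$ follows $e_j$. The matrix $(B_{e_if_s})_{1\le i,s\le j}$ is triangular with diagonal entries $\pm1$. Thus $T-\{e_1,\dots,e_j\}+\{f_1,\dots,f_j\}$ is a spanning tree. Eliminate $l_{f_j},\dots,l_{f_1}$ successively in favor of the momenta of its chords. The momentum of $e_0$ then contains that of $g$ with coefficient $\pm1$, and its external part is
\begin{equation}
\tilde q=p_{e_0}\pm p_{e_1}\pm\dots\pm p_{e_j}~.
\end{equation}
Removing $e_0$ from the new tree therefore defines a cut through $e_0$ and $g$ with momentum $\tilde q$. The second feed gives $\tilde q'$ in the same way.

We check that eqs.~(\ref{eq:Tight}) and (\ref{eq:Four}) hold for $\tilde q$ and $\tilde q'$. The portion of the feed from $e_i$ to $g$ has a fraction $z_i\gtrsim z$. By eq.~(\ref{eq:Gram}), every term in the expansions of $x_gz^2\tilde q^2$, $x_gz\,p\cdot\tilde q$ and $x_gzz'\tilde q\cdot\tilde q'$ is bounded. If $x_gzz'p_{e_i}\cdot p_{e'_s}\sim1$, then $z_i\sim z$ and $z'_s\sim z'$, and the two portions form a tight walk boosted at $g$. By minimality $i=s=0$, which proves eq.~(\ref{eq:Tight}).

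Finally, $x_gz$ is the monomial of the walk $(e_0,\dots,e_j)$. It is $\lesssim$ the monomial of any portion $(e_i,\dots,e_s)$, including $x_{e_i}$ for $s=i$. This bounds the mixed products in $x_gz(\tilde q^2-m^2)$, as well as $x_gz(p_{e_0}^2-m^2)$. For $i\geq1$, the line $e_i$ is visited in the interior of a tight walk, so it belongs to Case 2, and $x_gzp_{e_i}^2\lesssim1$. Thus eq.~(\ref{eq:Four}) holds, and we conclude:

\medskip
{\bf (C)} {\it If a graph has an unregulated wall, it has a line $g$ for which eq.~(\ref{eq:Crit}) holds with $m_0=m_g$, where $q$ and $q'$ are the momenta of two cuts through $g$, the masses $m$ and $m'$ belong to other lines of these respective cuts, and $p$ is zero or the momentum of a third cut through $g$.}

\section{Degeneracies of regions}\label{sec:Deg}

If $\mathcal{G}_\rho\sim t^{\beta_\rho}$, the leading power of the region $\rho$ is
\begin{equation}
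\alpha_\rho=\nu\cdot v_\rho-\beta_\rho\,d/2~.
\end{equation}
Two regions are degenerate in the sense of ref.~\cite{Chen} if $\beta_\rho=\beta_{\rho'}$. We call them adjacent if they share a wall.

First, an unregulated wall cannot lie on the boundary of the Newton polytope. To see this, freeze $t$ at a value where no $C_a$ vanishes. This gives a limit with constant kinematics, whose only region has the whole polytope as its cell. Eq.~(\ref{eq:Crit}) cannot hold for constants, because $\Delta\Delta'\geq\mu^4$. By (B), no facet of the polytope is unregulated. The assumption made in ref.~\cite{Chen} on the unexpanded integral is therefore automatic.

The next step is essentially that of refs.~\cite{Heinrich,Chen}. An interior wall belongs to two regions. Its terms are dominant in both, so $v_{\rho'}-v_\rho=ck$ with $c\neq0$, and $\beta_{\rho'}-\beta_\rho=cb$. It does not lie in a coordinate hyperplane. Hence it is unregulated exactly when $\beta_\rho=\beta_{\rho'}$.

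Adjacency cannot be omitted. The off-shell Sudakov triangle has
\begin{equation}
\mathcal{G}=x_1+x_2+x_3+x_1x_2+t\,x_3(x_1+x_2)~.
\end{equation}
Its regions $(-1,0,-1)$ and $(0,-1,-1)$ are degenerate, but sec.~\ref{sec:Re} shows that it has no unregulated wall.

We now show that an unregulated wall leaves a logarithm in the full integral when all $C_a$ are positive. Let $\nu$ be an integer vector on the ray through a rational point in the relative interior of the wall. Its entries are positive, since the wall is interior. As $b=0$, the point $2\nu/d$ lies in the relative interior of the wall for an open interval of $d$. For these $d$ the prefactor in eq.~(\ref{eq:LP}) is finite and positive.

Substitute $x_i=t^{v_i}$, and let $C_a\sim t^{o_a}$. Uniformly in $v$, the integrand lies between two constant multiples of $t^{\psi(v)}$, where
\begin{equation}
\psi(v)=\nu\cdot v-\frac d2\min_a\left(\Lambda_a\cdot v+o_a\right)~.
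\end{equation}
This function is convex and piecewise linear. It is minimal exactly where the cell of $v$ contains $2\nu/d$, that is, on the segment from $v_\rho$ to $v_{\rho'}$. Hence $\psi-\alpha_\rho$ lies between two positive multiples of the distance to this segment. The Jacobian is $|\log t|^n$, and each of the $n-1$ transverse integrations gives a factor $|\log t|^{-1}$. Thus
\begin{equation}\label{eq:Log}
I\sim t^{\alpha_\rho}\log t~.
\end{equation}
We summarize:

\medskip
{\bf (D)} {\it A graph has an unregulated wall if and only if two of its adjacent regions are degenerate. A limit has such a graph if and only if eq.~(\ref{eq:Crit}) holds for one of its boxes. If such a graph has positive coefficients, eq.~(\ref{eq:Log}) holds for suitable indices and an open interval of $d$.}
\medskip

Conversely, let $\mathcal{G}$ be a polynomial in $x$ and $t$ with positive coefficients. The asymptotic series of a convergent integral is then the sum over regions, with integer indices reached as a limit of generic ones~\cite{Poldaru}. If no box satisfies eq.~(\ref{eq:Crit}), each term of this sum is finite for irrational $d$ by sec.~\ref{sec:Par}. The series then contains only powers of $t$, without logarithms.

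\section{Reanalysis of the example}\label{sec:Re}

By (B), a statement about the box of sec.~\ref{sec:Ex} is a statement about all loop orders. For the vertex studied in ref.~\cite{Chen}, we have $p=0$, $m=m'=0$ and $q^2=q'^2=0$. Eq.~(\ref{eq:Crit}) becomes $|q\cdot q'|\gg m_0^2$, and the anchor is the massive line. In general, eqs.~(\ref{eq:Crit}) and (\ref{eq:CS}) imply
\begin{equation}\label{eq:Boost}
(q\cdot q')^2\gg|q^2q'^2|~.
\end{equation}
This excludes all Euclidean limits and all limits of two-point functions, whatever the masses.

\subsection{Massless propagators}

Suppose that all propagators are massless, so that $\mu^2=|p^2|$. If eq.~(\ref{eq:Crit}) holds, the Gram matrix of
\begin{equation}
p/\mu~,\qquad\eta\mu\,q/\Delta~,\qquad\eta\mu\,q'/\Delta'
\end{equation}
tends to $(\pm1)\oplus H$. The sign must be negative. So {\it $p$ is spacelike, and $p,q,q'$ are linearly independent}. This is realized in the Regge limit, with $p$ the momentum transfer.

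It is impossible for three-point functions, which have only two independent momenta. It is also impossible for decays, in which all legs but one lie in the closed forward light cone, because every cut then has $p^2\geq0$. This covers all soft and collinear limits of decays.

For scattering, it is convenient to put $Y_{ij}=|(r_i-r_j)^2|$. Since $\Delta\sim Y_{12}+Y_{13}+Y_{23}$, and similarly for $\Delta'$, eq.~(\ref{eq:Crit}) is equivalent to
\begin{equation}\label{eq:Y}
Y_{12}Y_{34}\gg(Y_{12}+Y_{13}+Y_{23})(Y_{12}+Y_{14}+Y_{24})~.
\end{equation}
Divide the legs into hard legs, soft legs and jets. Call a set $S$ of legs {\it light} if it consists of soft legs and legs of at most one jet, and let $P_S$ be its total momentum. By wide-angle scattering we mean the following.
\begin{enumerate}
\item[(a)] All $P_S^2\lesssim1$, and $P_S^2\sim1$ unless $S$ or its complement is light.
\item[(b)] Three light sets never cover all the legs.
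\item[(c)] There are vectors $\hat P_i$ in the closed forward light cone, one for each leg that is not hard, such that $P_S^2\lesssim\hat P_S^2$ for all sets of these legs, and $P_S^2\sim\hat P_S^2$ for the light sets.
\end{enumerate}
Condition (c) excludes accidental cancellations between incoming and outgoing momenta. For generic momenta with a hard leg or at least four jets, these conditions cover the expansions of refs.~\cite{Gardi22,Ma26}. They also allow several collinear legs in one jet.

Suppose that eq.~(\ref{eq:Y}) holds. Then the five invariants other than $Y_{34}$ are $\ll1$, and each has a light side. They include at least three corners and at least one pair of neighboring corners.

If the complement of some corner is light, mark that corner. Otherwise at least three corners are light. By (b), not all four are, since a pair of corners is light too. In this case mark the corner that is not light. In both cases the unmarked corners contain no hard leg, and each small invariant is $|P_S^2|$ for a light union $S$ of unmarked corners.

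Now replace the legs at the unmarked corners by the $\hat P_i$, and let the marked corner carry minus their sum. By (c), eq.~(\ref{eq:Y}) remains true. But the new box describes a decay, which is a contradiction. We conclude:

\medskip
{\bf (E)} {\it With massless propagators, no graph has an unregulated wall in any limit of a three-point function, in any limit of a decay, or in wide-angle scattering.}

\subsection{The heavy-quark form factor}

Let the allowed masses be $0$ and $M$, and let $P_1^2=P_2^2=M^2\ll P_1\cdot P_2$. The triangle with three massive lines satisfies eq.~(\ref{eq:Crit}), so we turn to (C). Up to signs, the cut momenta are $0$, $P_1$, $P_2$ and $P_1+P_2$. From $\Delta,\Delta'\ll P_1\cdot P_2$ and eq.~(\ref{eq:Boost}), we get $\{q,q'\}=\{P_1,P_2\}$ up to signs, and then $p=0$. Since $\mu\neq0$, we have $m_g=M$. Thus {\it an unregulated divergence requires a massive line that lies both in a $P_1$ cut and in a $P_2$ cut}. This is an all-order version of the dependence on the topology observed at two loops in ref.~\cite{terHoeve}.

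Suppose that the graph is drawn in a disk bounded by a cycle through the three external vertices. Suppose also that all massive lines lie on the two arcs that leave the current vertex. This is the case for the leading-color vertex graphs without closed heavy-quark loops. By planarity, a cut contains at most two lines of the boundary. A $P_2$ cut needs one from each of the two arcs ending at leg $2$, so it avoids the arc from the current to leg $1$. Similarly, a $P_1$ cut avoids the arc from the current to leg $2$. Hence {\it these planar graphs have no unregulated wall at any loop order}.

\section{Discussions}

We have shown that one-loop triangles and boxes decide whether a kinematic limit has unregulated divergences at any loop order. The divergence always comes from a boost in a line whose virtuality is fixed by a mass or by a transverse momentum. The only property of spacetime used in the proof is that it has one time direction. Since the walls depend only on the orders in $t$ of the $C_a$, the results also apply to analytically continued kinematics with the same orders.

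When a regulator is needed, (A) provides a universal one. If $k\neq0$ has entries in $\{0,\pm1,\pm2\}$, then $\sum_i3^ik_i\neq0$. The shift $\nu_i\to\nu_i+3^i\delta$ therefore moves the exponent~(\ref{eq:Exp}) for every wall, for every graph and in every limit.

The results have two restrictions. Condition (C) is necessary for a given graph, and we do not claim that it is sufficient. Also, only facet regions have been treated. Hidden regions~\cite{JSS,Gardi26,Benedek} rely on cancellations at special values of the parameters, where a tuned combination of external momenta could take over the role of $p$. It remains open whether their divergences are also decided at a bounded loop order.

\end{document}
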